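\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathfrak p}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{X}{X}[section]
\newtheorem{lemma}[X]{Lemma}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[X]{Remark}

\title[A short proof of the Gaussian lower bound]{Moments in the Chebotarev density theorem:\\ a short proof of the Gaussian lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Bret\`eche, Fiorilli and Jouve proved, under the Generalized Riemann Hypothesis and Artin's conjecture, that the even moments of a weighted error term in the Chebotarev density theorem are at least Gaussian. We give a short self-contained proof of their theorem. The combinatorial analysis of multiple and common zeros of Artin $L$-functions is replaced by one union bound, applied to labelled zeros. This also removes a factor $m!$ from the error term for the $2m$-th moment.
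\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a Galois extension of number fields with group $G$, and let $t\colon G\to\R$ be a class function. For $\chi$ in the set $\Irr(G)$ of irreducible characters, put $\widehat t(\chi):=|G|^{-1}\sum_{g\in G}t(g)\overline{\chi(g)}$. By Chebotarev's theorem, the values of $t$ at the Frobenius elements $\varphi_\p$ of the primes $\p$ of $K$ have mean $\widehat t(1)$. Upper bounds for the remainder go back to Lagarias and Odlyzko~\cite{LO}, and Bella\"iche~\cite{Be} expressed such bounds in terms of the norm
$$\lambda_{1,1}(t):=\sum_{\chi\in\Irr(G)}\chi(1)|\widehat t(\chi)|.$$

In many families the remainder is expected to be asymptotically Gaussian. Results of this kind are due to Hooley~\cite{Ho} for arithmetic progressions and to Fiorilli and Jouve~\cite{FJ} in general, and they assume that the ordinates of the relevant zeros are linearly independent. De la Bret\`eche and Fiorilli~\cite{BF1,BF2} found that, for lower bounds on suitably weighted moments, positivity in the explicit formula can take the place of this assumption. Together with Jouve, they extended the method to class functions~\cite[Theorem~1.1]{BFJ}.\footnote{Statement numbers and comparisons with~\cite{BFJ} refer to the arXiv text of January 2023.} Our purpose is to give a simpler proof of that theorem.

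We keep the setting of~\cite{BFJ}. Write $\widehat h(y):=\int_\R h(v)\e^{-2\pi iyv}\d v$. For $\delta>0$, the class $\mathcal S_\delta$ consists of the non-zero, even, differentiable $\eta\colon\R\to\R$ with\footnote{The upper bound on $\widehat\eta$ will not be used.}
$$\eta(v),\eta'(v)\ll\e^{-(\frac12+\delta)|v|},\qquad 0\leq\widehat\eta(y)\ll(|y|+1)^{-1}(\log(|y|+2))^{-2-\delta}.$$
The class $\mathcal U$ consists of the non-zero, even, integrable $\Phi$ with $\Phi\geq0$ and $\widehat\Phi\geq0$. Given $\Phi\in\mathcal U$ and $U>0$, we average functions of the variable $u$ by
$$\langle h\rangle:=\frac1{U\int_0^\infty\Phi}\int_0^\infty\Phi\big(\tfrac uU\big)h(u)\d u.$$
For $\eta\in\mathcal S_\delta$, the weighted prime counting function is
$$\psi_\eta(x;L/K,t):=\sum_{\p}\sum_{k\geq1}t(\varphi_\p^k)\frac{\log\mathcal N\p}{\mathcal N\p^{k/2}}\,\eta\big(\log(\mathcal N\p^k/x)\big).$$
Here $\mathcal N\p$ is the absolute norm, and at a ramified prime $t(\varphi_\p^k)$ denotes, as usual, the mean of $t$ over the corresponding coset of the inertia group. We set
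$$\mathcal L_\eta(\tfrac12):=\int_\R\e^{\frac v2}\eta(v)\d v,\qquad z(L/K,t):=\sum_{\chi\in\Irr(G)}\widehat t(\chi)\,\ord_{s=\frac12}L(s,L/K,\chi).$$
The moments in question are $\widetilde M_n(U,L/K;t,\eta,\Phi):=\langle E^n\rangle$, where
\begin{equation}\label{eq:E}
E(u):=\psi_\eta(\e^u;L/K,t)-\widehat t(1)\e^{\frac u2}\mathcal L_\eta(\tfrac12)-\widehat\eta(0)z(L/K,t).
\end{equation}

Now let $F$ be a subfield of $K$ such that $L/F$ is Galois, with group $G^+$, and let $t^+:={\rm Ind}_G^{G^+}t$. Artin's conjecture (AC) for $L/F$ asserts that $L(s,L/F,\chi)$ is entire for each non-trivial $\chi\in\Irr(G^+)$. The Generalized Riemann Hypothesis (GRH) asserts that, for each $\chi\in\Irr(G^+)$, the non-trivial zeros of $L(s,L/F,\chi)$ have the form $\frac12+i\gamma_\chi$ with $\gamma_\chi\in\R$. Sums over $\gamma_\chi$ always count multiplicities. Define
$$b_0(\chi):=\sum_{\gamma_\chi\neq0}\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)^2,\qquad
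\nu:=\sum_{\chi\in\Irr(G^+)}|\widehat{t^+}(\chi)|^2b_0(\chi),\qquad
w_4:=\frac1{\nu^2}\sum_{\chi\in\Irr(G^+)}|\widehat{t^+}(\chi)|^4b_0(\chi),$$
with $w_4:=0$ if $\nu=0$. Finally, $d_L$ is the absolute value of the discriminant of $L$, $\rd_L:=d_L^{1/[L:\Q]}$ is the root discriminant, and $\mu_{2m}:=(2m)!/(2^mm!)$ is the $2m$-th Gaussian moment.

\begin{theorem}\label{thm:main}
Let $F\subset K\subset L$ be number fields with $L\neq\Q$, and suppose that $L/F$ is Galois and satisfies GRH and AC. Let $t$ be a real class function on $\Gal(L/K)$ such that $\widehat{t^+}(\chi)\geq0$ for all $\chi\in\Irr(G^+)$, and put
$$B:=[F:\Q]\,\lambda_{1,1}(t^+)\log\rd_L.$$
Then for all $\eta\in\mathcal S_\delta$, $\Phi\in\mathcal U$, $U>0$ and integers $m\geq1$,
\begin{equation}\label{eq:main}
\widetilde M_{2m}(U,L/K;t,\eta,\Phi)\geq\mu_{2m}\nu^m\big(1-m(m-1)\|\widehat\eta\|_\infty^2w_4\big)-(\kappa_\eta B)^{2m}\langle\e^{-\frac u2}\rangle,
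\end{equation}
with $\kappa_\eta>0$ depending on $\eta$ alone.
\end{theorem}

Since $\langle\e^{-u/2}\rangle\leq2\|\Phi\|_\infty/(U\int_0^\infty\Phi)$, we recover the bound of~\cite[Theorem~1.1]{BFJ},
\begin{equation}\label{eq:BFJ}
\widetilde M_{2m}(U,L/K;t,\eta,\Phi)\geq\mu_{2m}\nu^m\big(1+O_\eta(m^2m!\,w_4)\big)+O_\Phi\Big(\frac{(\kappa_\eta B)^{2m}}U\Big),
\end{equation}
and we see that the factor $m!$ can be deleted. The estimates for $\nu$ and $w_4$ in~\cite[Theorem~1.4]{BFJ} are a separate result, which the proof does not use and which we do not reprove.

\begin{remark}
The dependence on $\Phi$ in~\eqref{eq:BFJ} is left implicit in~\cite{BFJ}, and so is the boundedness of $\Phi$: the same average $\langle\e^{-u/2}\rangle$ arises in \cite[Lemma~5.2]{BFJ}, where it is taken to be $O(1/U)$. Every continuous $\Phi\in\mathcal U$ is bounded, by $\Phi(0)$. The inequality~\eqref{eq:main} also holds for unbounded $\Phi$, whereas~\eqref{eq:BFJ} should not be expected in that generality (see Remark~\ref{rem:unbounded}).
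\end{remark}

\begin{remark}\label{rem:centre}
The proof gives~\eqref{eq:main} equally well if the last term of~\eqref{eq:E} is omitted, as in~\cite[Corollary~1.9]{BFJ}, or if its sign is reversed. It is the reversed sign that gives $E$ mean value zero.
\end{remark}

Let us explain what is borrowed and what is simplified. The plan is that of~\cite{BF1,BFJ}: one expands the moment as a sum of non-negative terms indexed by $2m$-tuples of zeros, and keeps tuples which cancel in pairs. The obstacle is that ordinates may coincide, so that one tuple may admit several pairings. In~\cite[Lemmas 5.3, 5.5 and 5.6]{BFJ}, which form the bulk of the original proof, this is overcome in three steps. An inequality for multisets is proved by summing over partitions. It is applied separately to real and to non-real characters, with special care for the zeros shared by $\chi$ and $\overline\chi$. The characters are then recombined through multinomial identities. A similar factorial loss occurs in the later work~\cite{BK}, while in~\cite[\S2]{BFJ2} coincidences are controlled by an upper bound for the multiplicity of a zero.

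Our observation is that coincidences can be ignored. We give each copy of each zero of each $L$-function its own label, and we pair labels instead of ordinates. All characters are then treated together, and the three steps reduce to the few lines of Lemma~\ref{lem:positivity}. The closest earlier argument is the proof of~\cite[Lemma~2.3]{BF1}, where the same inequality is obtained for the zeros of $\zeta(s)$ by pairing distinct zeros and inducting on $m$. On the analytic side, we dispense with the Riemann--von Mangoldt formula and with lower bounds for Artin conductors.

In~\S\ref{sec:cond} we bound Artin conductors from above, and in~\S\ref{sec:zeros} we express $\psi_\eta$ in terms of zeros. The statements of these two sections are known; we include proofs so that only the textbook theory of Artin $L$-functions has to be quoted. Theorem~\ref{thm:main} is proved in~\S\ref{sec:proof}.

\section{A bound on Artin conductors}\label{sec:cond}

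From now on $L/F$ is Galois with group $G^+$, and $L\neq\Q$. Our reference for Artin's theory is~\cite[Chapter VII, \S\S10--12]{Ne}. Let $\chi$ be the character of a representation $V$ of $G^+$. Its conductor is
$$A(\chi):=d_F^{\chi(1)}\prod_\p\mathcal N\p^{\,n(\chi,\p)},\qquad n(\chi,\p):=\sum_{i\geq0}\frac{|G_i|}{|G_0|}\operatorname{codim}V^{G_i},$$
where $\p$ runs over the primes of $F$ and the $G_i$ are the ramification groups of a prime of $L$ above $\p$. For the regular character, the conductor-discriminant formula reads $A(\chi_{\rm reg})=d_L$. We write $D_\chi:=\chi(1)[F:\Q]$. The upper bound for $\log A(\chi)$ below is that of~\cite[Lemma~4.1]{FJ}.

\begin{lemma}\label{lem:cond}
We have $D_\chi+\log A(\chi)\ll D_\chi\log\rd_L$, with an absolute constant.
\end{lemma}

\begin{proof}
For every subgroup $H$ of $G^+$ we have $\operatorname{codim}V^H\leq2\chi(1)(1-1/|H|)$, since the left side vanishes if $|H|=1$ and is always at most $\chi(1)$. For the regular representation this codimension equals $|G^+|(1-1/|H|)$. Comparing exponents gives
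$$\log A(\chi)\leq\frac{2\chi(1)}{|G^+|}\log A(\chi_{\rm reg})=2D_\chi\log\rd_L.$$
Moreover $\log\rd_L\gg1$ by Minkowski's bound, as $L\neq\Q$.
\end{proof}

\section{Sums over zeros and the explicit formula}\label{sec:zeros}

Assume GRH and AC for $L/F$, and fix $\chi\in\Irr(G^+)$. Put $r_\chi:=1$ if $\chi$ is trivial and $r_\chi:=0$ otherwise. For $\Re s>1$,
$$-\frac{L'}L(s,L/F,\chi)=\sum_\p\sum_{k\geq1}\frac{\chi(\varphi_\p^k)\log\mathcal N\p}{\mathcal N\p^{ks}}=:\sum_{n\geq2}\frac{\Lambda_\chi(n)}{n^s},\qquad|\Lambda_\chi(n)|\leq D_\chi\log n.$$
Let $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$. For suitable $\eps_j\in\{0,1\}$, the function
$$\xi(s):=(s(s-1))^{r_\chi}A(\chi)^{\frac s2}L(s,L/F,\chi)\prod_{j=1}^{D_\chi}\Gamma_\R(s+\eps_j)$$
is entire of order $1$, its zeros are the $\frac12+i\gamma_\chi$, and it is a constant multiple of $\overline{\xi(1-\overline s)}$ (see also~\cite[\S5.13]{IK}). Consequently
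\begin{equation}\label{eq:hadamard}
\sum_{\gamma_\chi}2\Re\frac1{s-\frac12-i\gamma_\chi}=2\Re\frac{\xi'}\xi(s).
\end{equation}
Indeed, the two sides differ by a constant by Hadamard's factorization theorem, and both vanish on the critical line away from the zeros.

The identity~\eqref{eq:hadamard}, familiar from Stark's work~\cite{St}, is a well-known special case of Weil's explicit formula~\cite{We}. Conversely, it yields that formula by superposition, for exactly the test functions that we need. (For another route from the Hadamard product to explicit formulas, see~\cite{MP}.) Put
$$W_\eps(g):=\big(\Gamma'(1)-\log\pi\big)g(0)+\int_0^\infty\frac{2\e^{-2v}g(0)-\e^{-(\frac12+\eps)v}\big(g(v)+g(-v)\big)}{1-\e^{-2v}}\d v.$$

\begin{lemma}[Weil's formula]\label{lem:weil}
If $g\colon\R\to\C$ is differentiable and $g(v),g'(v)\ll\e^{-(\frac12+\delta)|v|}$, then
\begin{equation}\label{eq:weil}
\begin{split}
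\sum_{\gamma_\chi}\int_\R g(v)\e^{i\gamma_\chi v}\d v={}&r_\chi\int_\R g(v)\big(\e^{\frac v2}+\e^{-\frac v2}\big)\d v+g(0)\log A(\chi)+\sum_{j=1}^{D_\chi}W_{\eps_j}(g)\\
&-\sum_{n\geq2}\frac{\Lambda_\chi(n)g(\log n)+\overline{\Lambda_\chi(n)}g(-\log n)}{\sqrt n},
\end{split}
\end{equation}
and the sum over zeros converges absolutely.
\end{lemma}

\begin{proof}
Let $a:=\frac12(1+\delta)$ and $g_\tau(v):=\e^{-a|v|-i\tau v}$, for $\tau\in\R$. With $g_\tau$ in place of $g$, the formula~\eqref{eq:weil} is~\eqref{eq:hadamard} at $s=\frac12+a+i\tau$. Indeed, the left sides agree term by term, and the four terms on the right of~\eqref{eq:weil} become
$$2r_\chi\Re\Big(\frac1s+\frac1{s-1}\Big),\qquad\log A(\chi),\qquad\sum_j2\Re\frac{\Gamma_\R'}{\Gamma_\R}(s+\eps_j),\qquad2\Re\frac{L'}L(s,L/F,\chi),$$
the third by Gauss's formula $\frac{\Gamma'}\Gamma(\frac w2)=\Gamma'(1)+2\int_0^\infty\frac{\e^{-2v}-\e^{-wv}}{1-\e^{-2v}}\d v$, valid for $\Re w>0$.

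The integrand in $W_\eps(g_\tau)$ is $\ll\min(1+|\tau|,1/v)$ for $v\leq1$ and $\ll\e^{-v}$ for $v\geq1$. Hence the right side of~\eqref{eq:weil} for $g_\tau$ is $O_{\chi,\delta}(\log(2+|\tau|))$, even with absolute values inside all sums and integrals. The left side, whose terms are positive, obeys the same bound.

For general $g$, the function $h(v):=g(v)\e^{a|v|}$ is Lipschitz, and $h,h'\in L^1\cap L^2$. Let $\beta(\tau):=\frac1{2\pi}\int_\R h(v)\e^{i\tau v}\d v$. Plancherel's theorem gives $(1+|\tau|)\beta(\tau)\in L^2$, so $\beta(\tau)\log(2+|\tau|)$ is integrable by Cauchy--Schwarz. By Fourier inversion, $g(v)=\int_\R\beta(\tau)g_\tau(v)\d\tau$ for every $v$. We integrate the identity for $g_\tau$ against $\beta(\tau)$, and Fubini's theorem yields both assertions.
\end{proof}

We deduce a form of~\cite[Lemma~4.1]{BFJ}, and with it the only bound on zeros that we need.

\begin{lemma}\label{lem:psi}
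For $\eta\in\mathcal S_\delta$ and $u\geq0$,
\begin{equation}\label{eq:psi}
\psi_\eta(\e^u;L/F,\chi)=r_\chi\e^{\frac u2}\mathcal L_\eta(\tfrac12)-\sum_{\gamma_\chi}\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)\e^{i\gamma_\chi u}+O_\eta\big(\e^{-\frac u2}D_\chi\log\rd_L\big).
\end{equation}
Moreover $\sum_{\gamma_\chi}\widehat\eta(\gamma_\chi/2\pi)\ll_\eta D_\chi\log\rd_L$.
\end{lemma}

\begin{proof}
Take $g(v):=\eta(v-u)$ in~\eqref{eq:weil}. The sum involving $g(\log n)$, the integral against $\e^{v/2}$ and the sum over zeros are the three explicit terms of~\eqref{eq:psi}. For the others we use
$$\int_\R|g(v)|\e^{-\frac v2}\d v\ll_\eta\e^{-\frac u2},\qquad g(v),g'(v)\ll_\eta\e^{-\frac u2}\e^{(\frac12+\delta)v}.$$
These bounds show that $g(0)$ and the integral against $\e^{-v/2}$ are $\ll_\eta\e^{-u/2}$, and that the sum involving $g(-\log n)$ is $\ll_\eta\e^{-u/2}D_\chi\sum_nn^{-1-\delta}\log n$. They also give $W_\eps(g)\ll_\eta\e^{-u/2}$. For $v\leq1$ this follows from the mean value theorem, as the numerator of the integrand vanishes at $0$. The range $v\geq1$ contributes $\ll|g(0)|+\int_\R|g(v)|\e^{-v/2}\d v$. Lemma~\ref{lem:cond} now yields~\eqref{eq:psi}.

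The last assertion is the case $u=0$ of~\eqref{eq:psi}, since $\psi_\eta(1;L/F,\chi)\ll_\eta D_\chi\sum_nn^{-1-\delta}\log n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: induction, labels and positivity}\label{sec:proof}

We first pass from $L/K$ to $L/F$, as in~\cite[Proposition~3.11 and Lemma~3.15]{FJ}.

\begin{lemma}\label{lem:induction}
For every class function $t$ on $G$,
$$\psi_\eta(x;L/K,t)=\psi_\eta(x;L/F,t^+),\qquad z(L/K,t)=z(L/F,t^+),\qquad\widehat t(1)=\widehat{t^+}(1).$$
\end{lemma}

\begin{proof}
Artin $L$-functions are meromorphic, multiplicative in the character, and invariant under induction. The identity
$$\sum_{\theta\in\Irr(G)}\widehat t(\theta)\frac{L'}L(s,L/K,\theta)=\sum_{\chi\in\Irr(G^+)}\widehat{t^+}(\chi)\frac{L'}L(s,L/F,\chi)$$
therefore holds when $t$ is a character, and by linearity for all $t$. Comparing Dirichlet coefficients gives the first equality, and comparing residues at $s=\frac12$ gives the second. The third is Frobenius reciprocity.
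\end{proof}

The next lemma contains all of the combinatorics. Its frequencies are arbitrary, and in particular they may repeat.

\begin{lemma}\label{lem:positivity}
Let $J$ be a countable set. Let $c\geq0$, and for $j\in J$ let $\gamma_j\in\R$ and $a_j\geq0$, with $0<\sum_ja_j<\infty$. Put
$$f(u):=c+\sum_{j\in J}\big(a_j\e^{i\gamma_ju}+a_j\e^{-i\gamma_ju}\big),\qquad s_k:=2\sum_{j\in J}a_j^k.$$
Then $\langle f^{2m}\rangle\geq\mu_{2m}\big(s_2^m-m(m-1)s_4s_2^{m-2}\big)$ for every $m\geq1$.
\end{lemma}

\begin{proof}
Give the term $a_j\e^{\pm i\gamma_ju}$ the label $(j,\pm)$, and give $c$ a label of its own. Multiplying out, without collecting terms, writes $f^{2m}$ as an absolutely convergent sum over sequences of $2m$ labels. As $f$ is real, we may take real parts. Each sequence then contributes a non-negative multiple of some $\cos(\omega u)$, and
$$\langle\cos(\omega u)\rangle=\widehat\Phi\big(\tfrac{U\omega}{2\pi}\big)\big/\widehat\Phi(0)\geq0.$$
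We may thus discard any sequences we like. For each $m$-element subset $S$ of $J$, keep the $(2m)!$ orderings of $S\times\{+,-\}$. Each of them contributes the constant $\prod_{j\in S}a_j^2$, so
$$\langle f^{2m}\rangle\geq(2m)!\sum_{|S|=m}\prod_{j\in S}a_j^2=\mu_{2m}\sum_{\substack{j_1,\dots,j_m\in J\\ \text{distinct}}}(2a_{j_1}^2)\cdots(2a_{j_m}^2).$$
Without the distinctness condition, the last sum would be $s_2^m$. For each of the $\binom m2$ pairs $k<\ell$, the tuples with $j_k=j_\ell$ account for $2s_4s_2^{m-2}$ of this total. The union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\nu>0$, since $\langle E^{2m}\rangle\geq0$. Write $z:=z(L/F,t^+)\geq0$ and
$$f(u):=\widehat\eta(0)z+\sum_{\chi\in\Irr(G^+)}\widehat{t^+}(\chi)\sum_{\gamma_\chi}\widehat\eta\Big(\frac{\gamma_\chi}{2\pi}\Big)\e^{i\gamma_\chi u}.$$
The zeros with $\gamma_\chi=0$ contribute a second copy of $\widehat\eta(0)z$. Since $t^+$ and $\widehat{t^+}$ are real, we have $\widehat{t^+}(\overline\chi)=\widehat{t^+}(\chi)$. Also $\widehat\eta$ is even, and $L(\overline s,L/F,\overline\chi)=\overline{L(s,L/F,\chi)}$. The map $(\chi,\gamma)\mapsto(\overline\chi,-\gamma)$ therefore preserves coefficients and multiplicities. It follows that $f$ has the shape required in Lemma~\ref{lem:positivity}, with $c:=2\widehat\eta(0)z$,
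$$J:=\big\{(\chi,\gamma,k):\chi\in\Irr(G^+),\ \gamma>0,\ k\in\mathbb Z,\ 1\leq k\leq\ord_{s=\frac12+i\gamma}L(s,L/F,\chi)\big\},$$
and $\gamma_j:=\gamma$, $a_j:=\widehat{t^+}(\chi)\widehat\eta(\gamma/2\pi)$ for $j=(\chi,\gamma,k)$. The $a_j$ are summable by Lemma~\ref{lem:psi}. The same symmetry gives $s_2=\nu$ and $s_4\leq\|\widehat\eta\|_\infty^2w_4\nu^2$. Hence
\begin{equation}\label{eq:f}
\langle f^{2m}\rangle\geq\mu_{2m}\nu^m\big(1-m(m-1)\|\widehat\eta\|_\infty^2w_4\big).
\end{equation}

Now multiply the estimates of Lemma~\ref{lem:psi} by $\widehat{t^+}(\chi)$, sum over $\chi$, and apply Lemma~\ref{lem:induction}. As $\sum_\chi\widehat{t^+}(\chi)D_\chi\log\rd_L=B$, there is a constant $C$, depending only on $\eta$, such that for $u\geq0$
$$|E(u)+f(u)|\leq CB\e^{-\frac u2},\qquad|f(u)|\leq CB,\qquad|E(u)|\leq CB.$$
By the mean value theorem,
$$|E(u)^{2m}-f(u)^{2m}|\leq2m(CB)^{2m}\e^{-\frac u2}\leq(2CB)^{2m}\e^{-\frac u2}.$$
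Averaging and using~\eqref{eq:f}, we obtain~\eqref{eq:main} with $\kappa_\eta:=2C$. For the two variants in Remark~\ref{rem:centre}, one only replaces $c$ by $\widehat\eta(0)z$ or by $0$.
\end{proof}

We close with a comment on unbounded weights, which plays no part in the proof.

\begin{remark}\label{rem:unbounded}
Assume GRH, and assume, as is conjectured, that there are infinitely many primitive quadratic Dirichlet characters $\chi_n$ whose $L$-functions have only simple zeros. Then~\eqref{eq:BFJ} fails for some unbounded $\Phi\in\mathcal U$.

To see this, take $K=F=\Q$, $t=\chi_n$, $L$ the corresponding quadratic field, and $\eta$ supported in $(-\log2,\log2)$. The order of vanishing at $\frac12$ is even, hence zero, so $E(0)=0$. By~\eqref{eq:psi} and simplicity, $E^2$ has mean value $\nu=\nu_n$. We have $w_4=1/\nu_n$, and $\nu_n\to\infty$ by~\cite[Lemma~4.3]{BFJ}, so we may suppose that $\nu_n\geq4^n$. The second moment $V_n(U)$ formed with $\Phi_0(v):=\max(1-|v|,0)$ tends to $0$ as $U\to0$ and to $\nu_n$ as $U\to\infty$. For any $R_k\to\infty$, the weight given for $v\neq0$ by $\Phi(v):=\sum_{k\geq1}2^{-k}R_k\Phi_0(R_kv)$ lies in $\mathcal U$, and its second moment is $\sum_k2^{-k}V_n(U/R_k)$. Choose $R_1,U_1,R_2,U_2,\dots$ successively large enough. Then $U_n\geq(\log\rd_L)^2$, and the moment at $U=U_n$ is at most $(1-2^{-n})\nu_n+1\leq\nu_n-2^n+1$. However,~\eqref{eq:BFJ} would bound it below by $\nu_n-O_{\eta,\Phi}(1)$.
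\end{remark}

\end{document}
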